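\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\title{Contact sets and strong comparison for $p$-Laplace operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a domain $\Omega\subset\R^N$, $N\geq2$, we study the set where two ordered solutions of $p$-Laplace equations touch. For $p$-harmonic functions, $1<p<\infty$, contact without coincidence forces a connected set of common critical points which lies in a single level set and leaves every compact subset of $\Omega$. Hence the strong comparison principle holds whenever level sets are compact. We also prove the principle for positive solutions of the Dirichlet problem in an arbitrary domain, with any locally Lipschitz reaction term if $1<p<2$, and with nonnegative monotone data if $p>2$, $p\neq N$. An example shows that, in the presence of a right hand side, it can fail when level sets are not compact.
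\end{abstract}

\maketitle

\section{Introduction}
Given $1<p<\infty$ and a domain $\Omega\subset\R^N$, $N\geq2$, consider two weak solutions $u\leq v$ of
\begin{equation}\label{pb}
-\Delta_p u=f,\qquad -\Delta_p v=g\qquad\text{in }\Omega,
\end{equation}
where $\Delta_p z=\dive(|\nabla z|^{p-2}\nabla z)$ and $f,g\in L^\infty_{\rm loc}(\Omega)$. By \cite{DiB,Tol2} the gradients of $u$ and $v$ are locally H\"older continuous. When $f\leq g$, the \emph{strong comparison principle} is the assertion that either $u<v$ in $\Omega$ or $u\equiv v$. It is classical for $p=2$, a value which we exclude from now on, and it holds in any connected open set where $\nabla u\neq0$, see \cite{Dam,Tol1}. The whole difficulty lies at critical points.

\medskip\noindent Our purpose is to prove the principle with no information on the critical set. Earlier results in dimension $N\geq3$ are of three kinds. Some assume that the contact set $\{u=v\}$ or the critical set is compact or small \cite{GuVe,LuPr}. Others use a positive right hand side to make negative powers of $|\nabla u|$ integrable. This is the method of Damascelli and Sciunzi \cite{DaSc}, valid for $p>\frac{2N+2}{N+2}$, whose range in the singular case has recently been enlarged by Le \cite{Le}. Finally, for the Dirichlet problem one can start from the Hopf lemma on a smooth boundary \cite{CuTa1,CuTa2,GuVe}.

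We build instead on an idea of Angeloni and Esposito \cite{AnEs}. They study the regular part $H=G-\Gamma$ of the Green function, $\Gamma$ being the fundamental solution, through a Moser iteration for the difference operator $-\Delta_p(\Gamma+H)+\Delta_p\Gamma$, combined with Sobolev inequalities weighted by powers of $|\nabla\Gamma|$. We let $u$ play the role of $\Gamma$ and $w=v-u$ that of $H$. The difference operator is coercive with respect to a weight:
\begin{equation}\label{coerc0}
\langle|\nabla v|^{p-2}\nabla v-|\nabla u|^{p-2}\nabla u,\nabla w\rangle\geq c_p\, m^{p-2}|\nabla w|^2,\qquad m=|\nabla u|+|\nabla v|.
\end{equation}
Unlike $|\nabla\Gamma|$, the function $m$ may vanish on a set about which nothing is known. Two observations make up for this. First, the radial cut-offs of \cite{AnEs} are functions of $\Gamma$, and their natural substitutes are functions $\eta$ of $u$. These satisfy $m^{p-2}|\nabla\eta|^2\leq Cm^p$, so that the error terms carry the better weight $m^p$. Second, this weight obeys the Poincar\'e inequality
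\begin{equation}\label{poinc0}
\int m^p\psi^2\leq C\Big(\sup_{\supp\psi}m\Big)^2\int m^{p-2}|\nabla\psi|^2,
\end{equation}
whose constant is small near the boundary of the contact set. For $p<2$ inequality \eqref{poinc0} is elementary, and the same mechanism underlies the weak comparison principles in \cite{Dam}. For $p>2$ we derive it from the equation. Test functions truncated in the values of the solution are familiar from the theory of renormalized solutions \cite{DMOP}; here they serve to localize the iteration.

\medskip\noindent We begin with $p$-harmonic functions. In the plane the strong comparison principle is due to Manfredi \cite{Man}, while for $N\geq3$ it is a long-standing open problem. Guedda and V\'eron \cite{GuVe} showed that a nonempty contact set cannot be compact. Our first result says that it has to escape to the boundary inside a single level set.

\begin{theorem}\label{main1}
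Let $u\leq v$ be $p$-harmonic in a domain $\Omega\subset\R^N$, with $u\not\equiv v$. If $u=v$ at some point of $\Omega$, then there exist $c\in\R$ and a connected, relatively closed, non-compact set $\mathcal C\subset\Omega$ such that
$$u=v=c,\qquad\nabla u=\nabla v=0\qquad\text{on }\mathcal C.$$
In particular, $u<v$ in $\Omega$ if the level sets of $u$, or those of $v$, are compact.
\end{theorem}

The last assumption is met by the non-constant capacitary potential of any condenser, however rough or disconnected its plates are, as long as the boundary values are attained continuously. See also Corollary \ref{corbd}. Theorem \ref{main1} does not settle the unrestricted problem for $N\geq3$: it reduces it to the case of a critical set $\mathcal C$ as above.

\medskip\noindent We next turn to the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
-\Delta_pu=b(x,u)+f,\quad-\Delta_pv=b(x,v)+g&\text{in }\Omega\\
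0<u\leq v&\text{in }\Omega\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $b$ is a Carath\'eodory function, bounded on compact subsets of $\Omega\times(0,+\infty)$. Solutions are understood to be continuous in $\Omega$, and the boundary condition means that $\{u\geq c\}$ is a compact subset of $\Omega$ for all $c>0$.

The reference results are those of Cuesta and Tak\'a\v c \cite{CuTa1,CuTa2}. They prove strong comparison when $0\leq f\leq g$, $b(x,\cdot)$ is nondecreasing and $\partial\Omega$ is smooth and \emph{connected}. For absorption terms such as $b=-\lambda s^{p-1}$, $\lambda>0$, they give a counterexample when $p>2$, and a proof when $p<2$ in the one-dimensional and radial cases. To our knowledge, absorption terms with general data for $p<2$, $N\geq2$ have remained open even in a ball, and so has the case of a disconnected or irregular boundary. Our second result answers the first question, and the second one except when $p=N\geq3$.

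\begin{theorem}\label{main2}
Let $\Omega\subset\R^N$ be any domain, let $f\leq g$ belong to $L^\infty_{\rm loc}(\Omega)$ and let $u,v$ solve \eqref{dir}. Assume that either
\begin{itemize}
\item[(a)] $1<p<2$ and $b(x,s)$ is Lipschitz in $s$, uniformly on compact subsets of $\Omega\times(0,+\infty)$; or
\item[(b)] $p>2$, $p\neq N$, $f\geq0$ and $b(x,s)$ is nonnegative and nondecreasing in $s$.
\end{itemize}
Then either $u<v$ in $\Omega$ or $u\equiv v$. In particular, $u<v$ in $\Omega$ if $f\not\equiv g$.
\end{theorem}

In case (a) there is no sign condition on $b$, $f$, $g$ and no restriction on how close $p$ is to $1$. In case (b) absorption terms must be excluded, by the counterexample in \cite{CuTa2}. The condition $p\neq N$ comes from our use of a Pohozaev identity, and we do not know whether it is necessary. The boundary condition only serves to make the level sets of $u$ compact, but it cannot be dropped in case (a). Indeed, Proposition \ref{example} shows that the purely local principle for \eqref{pb} is false for every $p\neq2$ and $N\geq2$, with continuous data $f\leq g$.

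\medskip\noindent Section 2 contains the estimates for the difference equation and the weighted Poincar\'e inequalities. In Section 3 we run the iteration and describe the contact set. Theorems \ref{main1} and \ref{main2} are deduced in Section 4, which ends with the counterexample.

\section{The difference equation and weighted Poincar\'e inequalities}
In this section and in the next one $u\leq v$ are solutions of \eqref{pb}, and one of the following assumptions is in force:
\begin{itemize}
\item[(A1)] $1<p<2$ and for every $\Omega'\Subset\Omega$ there is $\Lambda\geq0$ such that $g-f\geq-\Lambda(v-u)$ in $\Omega'$;
\item[(A2)] $p>2$, $p\neq N$ and $0\leq f\leq g$;
\item[(A3)] $p>2$ and $f=g=0$.
\end{itemize}
We put $\Lambda=0$ when $p>2$. With $\A(X)=|X|^{p-2}X$, set
$$w=v-u,\qquad U=\{w>0\},\qquad m=|\nabla u|+|\nabla v|,\qquad F=\A(\nabla v)-\A(\nabla u).$$
Subtracting the equations we get
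\begin{equation}\label{weak}
\int\langle F,\nabla\varphi\rangle\geq-\Lambda\int w\varphi
\end{equation}
for all Lipschitz functions $\varphi\geq0$ with compact support in $\Omega'$. Where $m>0$ we have $F=A\nabla w$, with $A=\int_0^1D\A(\nabla u+t\nabla w)\,dt$. The matrix $A$ is symmetric and its eigenvalues are comparable to $\int_0^1|\nabla u+t\nabla w|^{p-2}dt$, hence to $m^{p-2}$, with constants depending only on $p$. Therefore
\begin{equation}\label{coerc}
\langle F,\nabla w\rangle\geq c_p\,m^{p-2}|\nabla w|^2,\qquad|F|\leq C_p\,m^{p-2}|\nabla w|.
\end{equation}
When $p<2$ we use the conventions $0^{p-2}=+\infty$ and $+\infty\cdot0=0$. Since $w\geq0$ is of class $C^1$, we also have
\begin{equation}\label{Fzero}
\nabla w=0,\qquad F=0\qquad\text{on }\{w=0\}.
\end{equation}

We first record a quantitative form of the known result at non-critical points.

\begin{lemma}\label{local}
Given an open set $D\Subset\Omega$, there exist $\alpha,\theta\in(0,1)$ and $M\geq2$ with the following property. If $x\in\overline D$, $m(x)>0$ and $B=B_r(x)$ with $0<r\leq\theta\,m(x)^{1/\alpha}$, then $B\subset\Omega$,
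\begin{equation}\label{half}
\frac{m(x)}2\leq m\leq2m(x)\ \text{ in }B,\qquad|B\cap\{w\leq Mw(x)\}|\geq\frac{|B|}2,
\end{equation}
and either $w>0$ in $B$ or $w\equiv0$ in $B$. In particular, $m=0$ on $\Omega\cap\partial U$.
\end{lemma}

\begin{proof}
Fix $D\Subset\Omega'\Subset\Omega$ and $\alpha\in(0,1)$ such that $m\in C^{0,\alpha}(\overline{\Omega'})$. If $\theta$ is small, then $B_{4r}(x)\subset\Omega'$ and $\frac12m(x)\leq m\leq2m(x)$ in $B_{4r}(x)$. By \eqref{weak}, in this ball $w\geq0$ is a weak solution of
$$-\dive\big(m(x)^{2-p}A\nabla w\big)+\Lambda\,m(x)^{2-p}w\geq0.$$
The ellipticity constants depend only on $p$. The zero order coefficient is bounded independently of $x$, because $\Lambda=0$ when $p>2$. The weak Harnack inequality \cite[Theorem 8.18]{GiTr} then gives
$$\frac1{|B|}\int_Bw\leq C_1\inf_Bw$$
with $C_1\geq1$ independent of $x$ and $r$. Thus $w$ is either positive or identically zero in $B$, and the second part of \eqref{half} follows from Chebyshev's inequality with $M=2C_1$. A ball centered on $\partial U$ satisfies neither alternative, which proves the last claim.
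\end{proof}

The next lemma is the only place where the sign of $f$ and $g$ is needed. The argument for $h=0$ is the difference quotient estimate of Bojarski and Iwaniec \cite{BoIw}.

\begin{lemma}\label{pohozaev}
Let $p>2$, let $D\Subset\Omega$ be open and let $z\in C^1(\Omega)$ solve $-\Delta_pz=h\in L^\infty_{\rm loc}(\Omega)$. Assume that either $h=0$, or $h\geq0$ and $p\neq N$. If $\psi$ is Lipschitz with compact support in $D$ and $|\nabla z|\leq\delta$ on $\supp\psi$, then
$$\int|\nabla z|^p\psi^2\leq C(N,p)\,R^2\delta^2\int|\nabla z|^{p-2}|\nabla\psi|^2,\qquad R=\operatorname{diam}D.$$
\end{lemma}

\begin{proof}
Set $I=\int|\nabla z|^p\psi^2$ and $E=\int|\nabla z|^{p-2}|\nabla\psi|^2$.

\medskip\noindent Assume first that $h\geq0$ and $p\neq N$. Testing the equation with $\psi^2$ gives
\begin{equation}\label{hardy}
\int h\psi^2\leq2\int|\nabla z|^{p-1}|\psi||\nabla\psi|\leq2\sqrt{IE}.
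\end{equation}
By convexity, $z$ minimizes $\int_D(\frac1p|\nabla z|^p-hz)$ under compactly supported perturbations. Given $X\in C_0^\infty(D;\R^N)$, compare $z$ with $z(x+tX(x))$ and differentiate at $t=0$, after changing variables in the gradient term. Since $z\in C^1$, this yields the Pohozaev identity
$$\int\Big(\frac1p|\nabla z|^p\dive X-|\nabla z|^{p-2}\langle DX\,\nabla z,\nabla z\rangle\Big)=-\int h\langle X,\nabla z\rangle.$$
By mollification it holds for Lipschitz fields with compact support in $D$. Choose $X=\psi^2(x-y)$, where $y\in D$ is fixed. The terms which do not contain $\nabla\psi$ on the left add up to $\frac{N-p}pI$, and so
$$\frac{|N-p|}p\,I\leq4R\int|\nabla z|^p|\psi||\nabla\psi|+R\int h|\nabla z|\psi^2\leq6R\delta\sqrt{IE}$$
by \eqref{hardy}. This is the claim.

\medskip\noindent Assume now that $h=0$. Let a subscript $t$ denote the translation by $te_i$, and set $V=|\nabla z|^{p/2}$, $\mu_t=|\nabla z|+|\nabla z_t|$. For $t$ small, test the difference of the equations for $z_t$ and $z$ with $\psi^2(z_t-z)$. By \eqref{coerc} for this pair and Young's inequality,
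$$\int\psi^2|V_t-V|^2\leq C\int\psi^2\mu_t^{p-2}|\nabla z_t-\nabla z|^2\leq C\int\mu_t^{p-2}|z_t-z|^2|\nabla\psi|^2.$$
We have $(\psi V)_t-\psi V=\psi(V_t-V)+(\psi_t-\psi)V_t$. Since $z\in C^1$ and $\psi$ is Lipschitz, it follows that
$$\limsup_{t\to0}\frac1{t^2}\int|(\psi V)_t-\psi V|^2\leq C\int|\nabla z|^p|\nabla\psi|^2\leq C\delta^2E$$
for $i=1,\dots,N$. Hence $\psi V\in W^{1,2}_0(D)$ and $\int|\nabla(\psi V)|^2\leq C\delta^2E$. The usual Poincar\'e inequality for $\psi V$ concludes the proof.
\end{proof}

To treat all the cases at once, define
\begin{equation}\label{defW}
W=1,\ \ \sigma=2-p\quad\text{if }p<2,\qquad\qquad W=m^p,\ \ \sigma=2\quad\text{if }p>2.
\end{equation}
Notice that $\sigma>0$ and that $m^p+\Lambda\leq CW$ on compact subsets of $\Omega$.

\begin{proposition}\label{poincare}
Given an open set $D\Subset\Omega$, there exists $C>0$ such that
$$\int W\psi^2\leq C\delta^\sigma\int m^{p-2}|\nabla\psi|^2$$
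whenever $\delta>0$, $\psi$ is Lipschitz with compact support in $D$ and $m\leq\delta$ on $\supp\psi$.
\end{proposition}

\begin{proof}
If $p<2$, then $|\nabla\psi|^2\leq\delta^{2-p}m^{p-2}|\nabla\psi|^2$ a.e., and the usual Poincar\'e inequality applies. If $p>2$, add the estimates given by Lemma \ref{pohozaev} for $z=u$ and $z=v$.
\end{proof}

\section{Iteration on level sets and structure of the contact set}
This section is devoted to the following result, from which both main theorems follow.

\begin{theorem}\label{contact}
Assume one of {\rm(A1)}--{\rm(A3)}. Let $x_0\in\Omega\cap\partial U$, $c=u(x_0)$ and
$$Z=\{x\in\Omega\cap\partial U:\ u(x)=c\}.$$
Then $u=v=c$ and $\nabla u=\nabla v=0$ on $Z$, and the connected component $\mathcal C$ of $x_0$ in $Z$ is not compact.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{local}. Suppose by contradiction that $\mathcal C$ is compact.

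\medskip\noindent\emph{Step 1: localization.} Take an open set $O$ with $\mathcal C\subset O\Subset\Omega$. Being a component of the compact set $Z\cap\overline O$, the set $\mathcal C$ is the intersection of the relatively open and closed subsets of $Z\cap\overline O$ which contain it. By compactness one of them, say $Z_0$, does not meet $\partial O$. Then $Z_0$ is compact and relatively open in $Z$. As $Z\setminus Z_0$ is closed in $\Omega$, there is an open set $D$ with
$$Z_0\subset D\Subset\Omega,\qquad Z\cap\overline D=Z_0.$$
For $\eps,d>0$ introduce
$$S(\eps,d)=\{x\in D:\ 0<w(x)<\eps,\ |u(x)-c|<d\},$$
$$Y(\eps,d)=\int_{S(\eps,d)}W,\qquad\delta(\eps,d)=\sup_{S(\eps,d)}m.$$
These objects are nondecreasing in $\eps$ and $d$. If $x_n\in S(\frac1n,\frac1n)$, then every limit point of $(x_n)$ lies in $Z\cap\overline D=Z_0$. Hence there exist $\bar\eps,\bar d\in(0,1]$ such that the closure of $S(\bar\eps,\bar d)$ is a compact subset of $D$. Fix $\zeta\in C_0^\infty(D)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near this compact set.

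From now on $0<\eps\leq\bar\eps$ and $0<d'<d\leq\bar d$. Constants do not depend on $\eps$, $d$, $d'$.

\medskip\noindent\emph{Step 2: a polynomial lower bound.} Choose a ball $B_{r_0}(x_0)\subset D$ in which $|u-c|<\bar d/2$, and a point $y\in B_{r_0}(x_0)\cap U$. If $\eps\leq w(y)$, the segment from $x_0$ to $y$ contains a subsegment at whose ends $w$ equals $0$ and $\eps$, and in whose interior $0<w<\eps$. Since $m\geq|\nabla w|$, the mean value theorem gives
\begin{equation}\label{lower}
\delta\Big(\eps,\frac{\bar d}2\Big)\geq\frac\eps{r_0}\qquad\text{for all small }\eps>0.
\end{equation}

\medskip\noindent\emph{Step 3: the energy estimate.} Let $\phi$ be the piecewise linear function which equals $1$ for $|s-c|\leq d'$ and $0$ for $|s-c|\geq d$. Set
$$\eta=\phi(u),\qquad\Psi_\eps=\Big(1-\frac w\eps\Big)_+,$$
so that $|\nabla\eta|\leq m/(d-d')$. Use $\varphi=\zeta\eta^2\Psi_\eps$ in \eqref{weak}. At a point of $D\setminus S(\eps,d)$ either $\varphi=0$, or $w=0$ and then $F=0$ by \eqref{Fzero}. Thus both integrands in \eqref{weak} vanish a.e. outside $S=S(\eps,d)$. In $S$ we have $\zeta=1$, $\nabla\Psi_\eps=-\nabla w/\eps$ and $w\varphi\leq\eps$. Dividing by $\eps$ and using \eqref{coerc}, we obtain
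$$c_p\int_S\eta^2m^{p-2}|\nabla\Psi_\eps|^2\leq2C_p\int_S\eta\,m^{p-2}|\nabla\Psi_\eps||\nabla\eta|+\Lambda|S|.$$
All these integrals are finite, because $|\nabla\Psi_\eps|$ and $|\nabla\eta|$ are bounded by multiples of $m$. Young's inequality and $m^p+\Lambda\leq CW$ then give
\begin{equation}\label{cacc}
\int_{S(\eps,d)}m^{p-2}\big(\eta^2|\nabla\Psi_\eps|^2+|\nabla\eta|^2\big)\leq\frac C{(d-d')^2}\,Y(\eps,d).
\end{equation}

The function $\Psi_\eps$ equals $1$ on the contact set, in whose interior $m$ need not be small. To remove that set, take $0<\tau<\eps$ and
$$\psi=\zeta\eta\,(\Psi_\eps-\Psi_\tau).$$
This function is Lipschitz and vanishes outside $S(\eps,d)$, so that $m\leq\delta(\eps,d)$ on its support. Apply \eqref{cacc} at the two levels $\eps$ and $\tau$. Since $0\leq\Psi_\eps-\Psi_\tau\leq1$ and $Y(\tau,d)\leq Y(\eps,d)$, we get
$$\int m^{p-2}|\nabla\psi|^2\leq\frac C{(d-d')^2}\,Y(\eps,d)$$
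with $C$ independent of $\tau$. On $S(\frac\eps2,d')$ we have $\psi\to\Psi_\eps\geq\frac12$ as $\tau\to0$. Proposition \ref{poincare} and Fatou's lemma therefore yield
\begin{equation}\label{step3}
Y\Big(\frac\eps2,d'\Big)\leq\frac C{(d-d')^2}\,\delta(\eps,d)^\sigma\,Y(\eps,d).
\end{equation}

\medskip\noindent\emph{Step 4: the gradient is controlled by $Y$.} Let $\alpha,\theta,M$ be given by Lemma \ref{local}. Decreasing $\theta$, we can assume that
$$\theta\|m\|_{\infty,D}^{1/\alpha}<\operatorname{dist}\big(S(\bar\eps,\bar d),\partial D\big),\qquad2\theta\|m\|_{\infty,D}^{1+1/\alpha}<1.$$
Let $x\in S(\frac\eps M,d')$ with $m(x)>0$, and let $B=B_r(x)$ with $r=\theta(d-d')m(x)^{1/\alpha}$. Then $B\subset D$. By Lemma \ref{local}, in $B$ we have
$$w>0,\qquad|u-c|<d'+2m(x)r<d,\qquad CW\geq m(x)^p.$$
Moreover, $w\leq Mw(x)<\eps$ on at least half of $B$. That half is contained in $S(\eps,d)$, whence $m(x)^pr^N\leq CY(\eps,d)$. Setting $q=p+\frac N\alpha$, we have proved that
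\begin{equation}\label{step4}
\delta\Big(\frac\eps M,d'\Big)^q\leq\frac C{(d-d')^N}\,Y(\eps,d).
\end{equation}

\medskip\noindent\emph{Step 5: the iteration.} For $\eps_0\in(0,\bar\eps]$ to be chosen, set
$$\eps_k=\frac{\eps_0}{M^k},\qquad d_k=\frac{\bar d}2(1+2^{-k}),\qquad Y_k=Y(\eps_k,d_k),\qquad\delta_k=\delta(\eps_k,d_k).$$
Since $M\geq2$, estimates \eqref{step4} and \eqref{step3} give
\begin{equation}\label{rec}
\delta_{k+1}^q\leq C2^{Nk}Y_k,\qquad Y_{k+2}\leq C4^k\delta_{k+1}^\sigma Y_{k+1}\leq C_0K^kY_k^{1+\gamma},
\end{equation}
where $\gamma=\sigma/q$, $K=2^{2+N\gamma}$ and $C_0$ does not depend on $\eps_0$. Fix $\kappa\in(0,1)$ such that
$$K^2\kappa^\gamma\leq1,\qquad4^NM^{2q}\kappa<1.$$
The sets $S(\eps,\bar d)$ decrease to the empty set as $\eps\to0$, so we can choose $\eps_0$ with $C_0Y_0^\gamma\leq\kappa$. By induction $Y_{2j}\leq\kappa^jY_0$ for all $j\geq0$, because \eqref{rec} gives
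$$Y_{2j+2}\leq C_0(K^2\kappa^\gamma)^jY_0^\gamma\,Y_{2j}\leq\kappa Y_{2j}.$$
Recall that $d_k>\bar d/2$. By \eqref{lower} and \eqref{rec}, for $j$ large we then have
$$\Big(\frac{\eps_0}{r_0M^{2j+1}}\Big)^q\leq\delta_{2j+1}^q\leq C(4^N\kappa)^jY_0.$$
This contradicts $4^NM^{2q}\kappa<1$ as $j\to+\infty$, and the theorem follows.
\end{proof}

\section{Strong comparison principles and a counterexample}
Since $\Omega$ is connected, $\Omega\cap\partial U$ is nonempty unless $u<v$ in $\Omega$ or $u\equiv v$. Observe also that the set $\mathcal C$ in Theorem \ref{contact} is relatively closed in $\Omega$. Being non-compact, it cannot be contained in a compact level set of $u$ or $v$.

\begin{proof}[Proof of Theorem \ref{main1}]
Assumption (A1) holds with $\Lambda=0$ if $p<2$, and (A3) holds if $p>2$. Apply Theorem \ref{contact} at any point of $\Omega\cap\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
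The functions $u,v$ solve \eqref{pb} with the locally bounded data $\tilde f=b(x,u)+f$ and $\tilde g=b(x,v)+g$. In case (a) we have $\tilde g-\tilde f\geq-\Lambda(v-u)$ on compact sets, which is (A1). In case (b) we have $0\leq\tilde f\leq\tilde g$, which is (A2). Since $u>0$, all the level sets of $u$ are compact. Hence $\Omega\cap\partial U=\emptyset$ by Theorem \ref{contact}. Finally, $u\equiv v$ implies $f=g$ a.e.
\end{proof}

For $p$-harmonic functions the condition on level sets can be replaced by one on the boundary data. It covers in particular the potentials of two nested condensers.

\begin{corollary}\label{corbd}
Let $\Omega$ be a bounded domain and let $u\leq v$ be continuous in $\overline\Omega$ and $p$-harmonic in $\Omega$. Assume that each $\xi\in\partial\Omega$ with $u(\xi)=v(\xi)$ is a global minimum point of $u$ or a global maximum point of $v$. Then either $u<v$ in $\Omega$ or $u\equiv v$.
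\end{corollary}

\begin{proof}
Otherwise, the set $\mathcal C$ of Theorem \ref{main1} accumulates at some $\xi\in\partial\Omega$, where $u(\xi)=v(\xi)=c$. Then $c=\min u$ or $c=\max v$, and this value is attained in $\Omega$. By the strong maximum principle \cite{Vaz} one of $u,v$ is constant. Thus $v-u$ is a nonnegative $p$-harmonic function with an interior zero, and $u\equiv v$, a contradiction.
\end{proof}

We finally show that a non-compact set $\mathcal C$ does occur under (A1). In the example the weight $|\nabla u|^{p-2}$ oscillates between thin layers parallel to the level sets. The layers with a large weight carry the flux of $w$ out to the boundary.

\begin{proposition}\label{example}
Let $p\neq2$ and $N\geq2$. In a small ball centered at the origin there exist solutions $u,v\in C^2$ of \eqref{pb}, with $f\leq g$ continuous, such that
$$u=v=0\quad\text{for }x_N\leq0,\qquad u<v\quad\text{for }x_N>0.$$
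\end{proposition}

\begin{proof}
Write $t=x_N$, let $\nu=\frac2{|p-2|}$ and fix $\mu$ with $(\mu-\nu)\min\{1,p-1\}>4$. For $0<t<1$ set
$$P(t)=t^{\mu(p-2)}e^{\sin(1/t)},\qquad\ell=\frac{P'}P=\frac{\mu(p-2)}t-\frac{\cos(1/t)}{t^2}.$$
Let $y(t)$ be the positive root of $y^2+\ell y=1$, and define
$$\rho=\frac Py,\qquad k=\rho^{\frac1{p-2}},\qquad a(t)=\exp\Big(-\int_t^1y\Big).$$
Since $a'=ya$, we have
\begin{equation}\label{ode}
(\rho a')'=(Pa)'=Pa(\ell+y)=\rho a.
\end{equation}
From $y+\frac1y=\sqrt{\ell^2+4}$ and $y'=-\ell'y/\sqrt{\ell^2+4}$ we get $C^{-1}t^2\leq y\leq Ct^{-2}$ and $|y'|\leq Ct^{-4}y$. Consequently
\begin{equation}\label{bounds}
C^{-1}t^{\mu+\nu}\leq k\leq Ct^{\mu-\nu},\qquad|k'|\leq Ct^{-4}k,\qquad|a'|+|a''|\leq Ct^{-6}a.
\end{equation}
Moreover, $y\geq(-\ell)_+\geq t^{-2}(\cos\frac1t)_+-Ct^{-1}$. Hence $\int_t^1y\geq\frac1{4t}$ for $t$ small, and $a$ tends to $0$ faster than any power of $t$.

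Let $u=v=0$ for $t\leq0$, and for $t>0$ set
$$u=\int_0^tk,\qquad w=a(t)\cos(\sqrt p\,x_1),\qquad v=u+w.$$
We work in a ball where $\cos(\sqrt p\,x_1)\geq\frac12$. By \eqref{bounds} and the choice of $\mu$, the functions $u,v$ are of class $C^2$, and $f=-(k^{p-1})'\to0$ as $t\to0^+$.

For $t>0$ small we have $|\nabla w|\leq k/2$. Write
$$\A(\nabla v)-\A(\nabla u)=D\A(ke_N)\nabla w+Q,\qquad D\A(ke_N)=\rho\,\big(I+(p-2)e_N\otimes e_N\big).$$
By \eqref{ode},
$$\dive\big(D\A(ke_N)\nabla w\big)=\rho\,\partial_1^2w+(p-1)\partial_t(\rho\,\partial_tw)=-\rho w.$$
Taylor's formula and \eqref{bounds} give
$$|\dive Q|\leq C\big(k^{p-4}|k'||\nabla w|^2+k^{p-3}|\nabla w||D^2w|\big)\leq C\,\frac{\rho a^2}{t^{16}k}=o(\rho a)$$
as $t\to0^+$. Therefore $g=-\Delta_pv$ satisfies $g-f=\rho w+o(\rho a)$, which is positive for $t>0$ small and tends to $0$ with $t$. The fields $\A(\nabla u)$ and $\A(\nabla v)$ are continuous and vanish for $t\leq0$. Hence \eqref{pb} holds across $\{t=0\}$, with $f$ and $g$ extended by zero.
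\end{proof}

In this example $f$ changes sign. For $p>2$ it therefore leaves open whether the local principle holds under (A2), and it says nothing about $p$-harmonic functions.

\end{document}
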